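\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Shape transition for perturbed sandpiles]{The shape transition for perturbed divisible sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The perturbed divisible sandpile of Aleksanyan and Shahgholian moves a mass $n$ on $\Z^d$ $(d\ge2)$ into a thin layer of density $m$. For a single source, the scaling limit was known to be a ball when $m$ is fixed or grows at some unspecified slow rate. We prove that the shape is asymptotically round if and only if $m=o(n^{1/d})$. In that range the visited set is within $O(m)$ lattice steps of an explicit ball.

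If $m/n^{1/d}\to\lambda\in(0,\infty]$ and $n/m\to\infty$, the scaling limit still exists. It is a convex $C^1$ domain with a facet in every rational direction. As $\lambda$ varies, these domains connect the ball continuously to the limit shape of the boundary sandpile.

For finitely many sources and $1\ll m\ll n^{1/d}$, we prove that the scaling limit exists for all but countably many dilations of the source configuration, and that its boundary is a quadrature surface for almost every dilation. Exceptional dilations do occur.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Background}
In the divisible sandpile each site of $\Z^d$ keeps one unit of mass and shares the rest among its neighbours. Levine and Peres proved that a point mass spreads over a ball, up to a bounded error in the radius \cite{LP1}, and that several point masses produce a quadrature domain \cite{LP2}. The analogous object for surface measure is a \emph{quadrature surface} of a measure $\mu$. This is the boundary of a bounded open set $D\supset\operatorname{supp}\mu$ such that, for a given constant $t>0$,
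\begin{equation}\label{QS}
\int h\,d\mu=t\int_{\partial D}h\,d\cH^{d-1}\qquad\text{for all $h$ harmonic near $\overline D$};
\end{equation}
see \cite{He,GS} for the existence theory.

Aleksanyan and Shahgholian proposed two lattice models for \eqref{QS}. Their \emph{boundary sandpile} \cite{AS1} pushes all the mass to the boundary of the visited set, but its shape is not round. Their \emph{perturbed divisible sandpile} \cite{AS2} deposits the total mass $n$ with density $m$ in a layer along that boundary. For one source and fixed $m$ they proved that the scaling limit is a ball \cite[Theorem 4.1]{AS2}. A diagonal argument then gives some function $m=F(n)\to\infty$, with no control on its growth, for which the limit is radial \cite[Theorem 4.3]{AS2}. Their simulations for large $m$ look polygonal. Two problems are left open there, in the abstract and in Remark 1.1:

\smallskip
\begin{center}
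\emph{Where does the shape stop being round, and what replaces the ball?}

\emph{Is there a scaling limit for several sources, and does it satisfy \eqref{QS}?}
\end{center}
\smallskip

\noindent We solve the first problem, and we solve the second for generic dilations of the sources.

The closest later work that we know of is by Feldman and Smart \cite{FS}. They treat the equation of the boundary sandpile, with Dirichlet data in place of a source. For convex data they prove convergence to a convex shape with facets in all rational directions, using an explicit formula for the effective free boundary condition. Their equation is the endpoint $K=0$ of the family \eqref{super} below, and at that endpoint our result is essentially theirs. The transition takes place at $0<K<\infty$ and $K\to\infty$, where the front has an inner layer and their formula does not apply.

In the faceted regime we follow their plan: define the critical slope by a half-space problem, test the limit against planar super-solutions, and compare with a convex set (see also \cite{F,FP}). That a discontinuous critical slope creates facets is an idea of Caffarelli and Lee \cite{CL}. What is new here is a half-space obstacle problem which gives the critical slope for all $K$ at once, and a proof of its discontinuity that needs no formula.

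\begin{remark}{\normalfont(Scope)}
We do not claim that the error $O(m)$ in the round regime is optimal for unbounded $m$. For several sources we treat only the range $1\ll m\ll n^{1/d}$, which is the one relevant to \eqref{QS}.
\end{remark}

\subsection{Discrete Laplacian}
Throughout, $d\ge2$, $B_r=B(0,r)$ is the open Euclidean ball, and $\omega=|B_1|$. We write $\Delta$ for the Laplacian of $\R^d$ and
$$
Lw(x)=\sum_{y\sim x}\big(w(y)-w(x)\big)
$$
for that of $\Z^d$. For $E\subset\Z^d$, the set $\partial E$ consists of the sites outside $E$ with a neighbour in $E$. Let $\Phi$ be the usual radial solution of $\Delta\Phi=-\delta_0$. By \cite{FU,U} there is $G:\Z^d\to\R$ with
\begin{equation}\label{green}
LG=-\delta_0,\qquad G(x)=\Phi(x)+O(|x|^{-d}).
\end{equation}

\noindent\textbf{Discrete minimum principle (DMP).} If $Lw\le0$ in $E$, then $w\ge\inf_{\partial E}w$ in $E$, provided that $E$ is finite, or that $E=\{p\cdot x>t\}$ is a half-space and $w$ is bounded below on $E\cup\partial E$.

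\smallskip
Both cases follow by optional stopping, since simple random walk leaves $E$ almost surely. Pointwise compactness will come from the observation that
\begin{equation}\label{growth}
w\ge0,\quad Lw(x)\le1,\quad y\sim x\qquad\Longrightarrow\qquad w(y)\le 2d\,w(x)+1 .
\end{equation}

For $S>0$ let $P_S(z)$ equal $0$ for $z\le0$, $z^2/2$ for $0\le z\le S$, and $Sz-S^2/2$ for $z\ge S$. This function is non-decreasing, $0\le P_S''\le1$, and $0\le Sz_+-P_S(z)\le S^2/2$. Hence for any lattice function $\zeta$,
\begin{equation}\label{chain}
0\le L(P_S\circ\zeta)(x)-P_S'(\zeta(x))\,L\zeta(x)\le\frac12\sum_{y\sim x}\big(\zeta(y)-\zeta(x)\big)^2 .
\end{equation}

\subsection{The model and the main results}
Let $\mu_0\ge0$ be a finitely supported distribution on $\Z^d$ of total mass $n$, and let $m>0$. The \emph{odometer} of a site is the mass it has emitted so far. When a site is toppled, it emits its mass in excess of $m$ if its odometer is at most $n^{2/d}/m$, and all of its mass otherwise.\footnote{In \cite{AS2} a site with a large odometer and mass above $m$ is emptied in two topplings. We perform the two together.} The emitted mass is divided equally among the $2d$ neighbours, and each site is toppled infinitely often. We denote by $u$ the final odometer, by $\mu_\infty=\mu_0+\frac1{2d}Lu$ the final distribution, and by
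$$
V=\operatorname{supp}\mu_0\cup\{u>0\}\cup\partial\{u>0\},\qquad V^0=\{u>n^{2/d}/m\}
$$
the visited set and its mass-free core.

For an open set $\Omega$ and $\e\to0$, we write $\e V\to\Omega$ if, for each compact $F\subset\Omega$ and each open $O\supset\overline\Omega$, eventually $F\cap\e\Z^d\subset\e V\subset O$. The \emph{rescaled mass} is the probability measure $n^{-1}\sum_x\mu_\infty(x)\delta_{\e x}$.

\medskip
\noindent\textbf{Main results and organisation of the paper.}
Section \ref{sec-basic} reduces the model to a problem with the parameter $K=n^{2/d}/(2dm^2)$. There we define the critical slope $Q_K(\nu)$ of a planar front with normal $\nu$, and show that it jumps at each rational $\nu$ (Proposition \ref{prop-jump}).

In Section \ref{sec-single} we take one source and $1\le m\le cn^{1/d}$. We prove that $V$ and $V^0$ are within $Cm$ of explicit balls with radii of order $n^{1/d}$ (Theorem \ref{thm-round}). For fixed $m$ this gives a bounded error. It also shows that every $F(n)\to\infty$ with $F(n)=o(n^{1/d})$ is admissible in \cite[Theorem 4.3]{AS2}.

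In Section \ref{sec-limits} we prove that if $m/n^{1/d}\to\lambda\in(0,\infty]$ and $n/m\to\infty$, then the rescaled visited set converges to a convex $C^1$ domain. This domain is determined by $Q_K$ with $K=1/(2d\lambda^2)$, and has a facet in every rational direction (Theorem \ref{thm-facets}). So the shape is asymptotically round exactly when $m=o(n^{1/d})$ (Corollary \ref{cor-iff}). For several sources and $1\ll m\ll n^{1/d}$ we prove convergence outside a countable set of dilations, and \eqref{QS} for almost every dilation (Theorem \ref{thm-multi}). The exceptional set can be non-empty (Proposition \ref{prop-exception}).

The appendix contains the facts about convex domains that give uniqueness and facets.

\section{Basic properties of the model}\label{sec-basic}

\subsection{The smallest super-solution}
Set
$$
v=\frac{u}{2dm},\qquad f=\frac{\mu_0}{m},\qquad N=\frac nm,\qquad K=\frac{n^{2/d}}{2dm^2}.
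$$
The map $(n,m)\mapsto(N,K)$ is a bijection of $(0,\infty)^2$. In these units, toppling $x$ replaces the current odometer $w(x)$ by $\max\{w(x),\mathcal Tw(x)\}$, where
$$
\mathcal Tw(x)=\frac1{2d}\Big(\sum_{y\sim x}w(y)+f(x)-\I_{\{w(x)\le K\}}\Big).
$$
We also allow $K=0$, which is the toppling rule of the boundary sandpile. Since masses are non-negative, $Lv+f\ge0$.

\begin{definition}{\normalfont(Super-solutions)}
A function $w\ge0$ on $E\cup\partial E$ is a super-solution in $E$ if
\begin{equation}\label{super}
Lw+f\le\I_{\{w\le K\}}\quad\text{in }E,
\end{equation}
that is, if $\mathcal Tw\le w$ in $E$. When $E$ is not mentioned, $E=\Z^d$.
\end{definition}

In each situation below we exhibit a finitely supported super-solution. Part (i) of the next lemma is \cite[Lemma 2.6]{AS2}.

\begin{lem}\label{lem-least}
Suppose that a super-solution exists.
\begin{itemize}
\item[\rm(i)] $v$ is the smallest super-solution. It is non-decreasing in $f$ and non-increasing in $K$.
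\item[\rm(ii)] If $w$ is a super-solution in $E$ and $v\le w$ on $\partial E$, then $v\le w$ in $E$.
\end{itemize}
\end{lem}

\begin{proof}
The map $\mathcal T$ preserves order, so the odometer never exceeds a super-solution. It is also continuous along increasing sequences, so the final odometer satisfies $\mathcal Tv\le v$. This gives (i). For (ii), the function equal to $\min\{v,w\}$ in $E$ and to $v$ elsewhere is a super-solution, again because $\mathcal T$ preserves order.
\end{proof}

\subsection{Planar super-solutions}
For $p\in\R^d\setminus\{0\}$ let $\cA_p$ be the set of $w:\Z^d\to\R$ with
$$
w(x)\ge(p\cdot x)_+,\qquad Lw(x)\le\I_{\{p\cdot x\le0\}}\qquad\text{for all }x\in\Z^d .
$$
Define $\phi_p=\inf_{w\in\cA_p}w$ and $H(p)=\phi_p(0)$. Neither depends on $K$.

\begin{lem}\label{lem-H}
Let $p=s\nu$ with $s>0$ and $|\nu|=1$.
\begin{itemize}
\item[\rm(i)] $\phi_p\in\cA_p$ and $\phi_p(x)\le P_s(\nu\cdot x+s+1)$.
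\item[\rm(ii)] $\phi_p(x)\le\phi_p(y)$ whenever $p\cdot x\le p\cdot y$. In particular, $L\phi_p\le\I_{\{\phi_p\le K\}}$ if $H(p)\le K$.
\item[\rm(iii)] $H(s\nu)$ is convex in $s$ and vanishes for $s\le\frac1{2d}$. Also $H(\theta p)\le\theta H(p)$ for $0<\theta\le1$.
\item[\rm(iv)] $|H(p)-s^2/2|\le s$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{chain}, $P_s(\nu\cdot x+s+1)$ has Laplacian at most $1$. It is harmonic where $\nu\cdot x>0$ and dominates $(p\cdot x)_+$, so it lies in $\cA_p$. As $\cA_p$ is closed under infima, (i) follows. For (ii), note that $\phi_p(\cdot+z)\in\cA_p$ when $p\cdot z\ge0$.

A convex combination of $\phi_{s\nu}$ and $\phi_{s'\nu}$ belongs to the class of the same combination of the slopes, and $\theta\phi_p\in\cA_{\theta p}$. The function $(p\cdot x+s)\I_{\{p\cdot x>0\}}$ is superharmonic where it is positive and has Laplacian at most $2ds$ elsewhere. These facts give (iii).

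The upper bound in (iv) follows from (i). For the lower bound we may assume $s>1$. Put $z=\nu\cdot x+s-1$, and let $\chi(x)$ be $z^2/2$ for $z\le s$ and $sz-s^2/2$ for $z\ge s$. Then $L\chi\ge\I_{\{p\cdot x\le0\}}$. So $\phi_p-\chi$ is superharmonic and bounded below in $\{z>0\}$, and it is at least $-1/2$ on the boundary of this set. The DMP gives $H(p)\ge\frac12(s-1)^2-\frac12$.
\end{proof}

For a unit vector $\nu$ and $K\ge0$, define the \emph{critical slope}
$$
Q_K(\nu)=\max\{s>0:\ H(s\nu)\le K\}.
$$
By Lemma \ref{lem-H}, $H(s\nu)\le K$ exactly when $s\le Q_K(\nu)$, and
\begin{equation}\label{Q}
H(Q_K(\nu)\nu)=K,\qquad Q_K\ge\frac1{2d},\qquad\big|Q_K-\sqrt{2K+1}\big|\le1 .
\end{equation}
The next lemma says that no front, planar or not, can hold a larger slope.

\begin{lem}\label{lem-liouville}
Let $w:\Z^d\to\R$ satisfy $w\ge(p\cdot x)_+$, $Lw\le\I_{\{w\le K\}}$ and $w(0)\le K$. Then $H(p)\le K$.
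\end{lem}

\begin{proof}
Let $t_0=\sup\{p\cdot x:\ w(x)\le K\}\in[0,K]$. Then $Lw\le0$ in $\{p\cdot x>t_0\}$, and the DMP gives $w\ge p\cdot x-t_0$ everywhere. Choose $x_k$ with $w(x_k)\le K$ and $p\cdot x_k\to t_0$. By \eqref{growth}, a subsequence of $w(x_k+\cdot)$ converges pointwise. The limit belongs to $\cA_p$ and is at most $K$ at the origin.
\end{proof}

A unit vector is \emph{rational} if it is a multiple of a vector in $\Z^d$. To prove that $Q_K$ jumps at such a direction, we extract a non-planar front from nearby directions and then rule it out. The same scheme is used for crystallographic pinning of lattice travelling waves \cite{HM}.

\begin{prop}\label{prop-jump}{\normalfont(Jump at rational directions)}
For every $K\ge0$ and every rational $\nu$,
$$
\limsup_{\nu'\to\nu,\ \nu'\ne\nu}Q_K(\nu')<Q_K(\nu).
$$
\end{prop}

\begin{proof}
Let $p=Q_K(\nu)\nu$, so that $\phi_p(0)=K$. We first show that
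\begin{equation}\label{saturated}
L\phi_p=0\ \text{ on }\{p\cdot x>0\},\qquad L\phi_p=1\ \text{ on }\{p\cdot x=0\}.
\end{equation}
Wherever $\phi_p(x)>(p\cdot x)_+$ we have $L\phi_p(x)=\I_{\{p\cdot x\le0\}}$, since otherwise $\phi_p(x)$ could be lowered. Wherever $\phi_p(x)=p\cdot x$ we have $L\phi_p(x)\ge0$. This proves the first identity, and also $L\phi_p(0)=1$ if $K>0$.

If $K=0$, Lemma \ref{lem-H}(ii) gives $\phi_p=0$ and $L\phi_p\le L\phi_p(0)$ on $\{p\cdot x\le0\}$. Were $L\phi_p(0)<1$, we would have $\theta\phi_p\in\cA_{\theta p}$ for some $\theta>1$. Then $H(\theta p)=0$, contrary to the definition of $Q_0$. So $L\phi_p(0)=1$ in all cases. By Lemma \ref{lem-H}(ii), $\phi_p$ is invariant under lattice translations orthogonal to $p$, and \eqref{saturated} follows.

If the proposition fails, there are $p_j\to p$, not parallel to $p$, with $H(p_j)\le K$. The lattice $\Z^d\cap p^\perp$ spans $p^\perp$. So, along a subsequence, one fixed $q$ in this lattice satisfies $p_j\cdot q>0$ for all $j$. By Lemma \ref{lem-H}(i) we may also assume that $\phi_{p_j}\to w$ pointwise. Then
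$$
w\in\cA_p,\qquad w(0)\le K,\qquad Lw(q)\le0 .
$$
Thus $w-\phi_p$ is non-negative and vanishes at $0$. By \eqref{saturated} it is superharmonic on the connected set $\{p\cdot x\ge0\}$, so it vanishes on that set and on its boundary. Hence $Lw(q)=L\phi_p(q)=1$, a contradiction.
\end{proof}

\section{Analysis of discrete shapes for single sources}\label{sec-single}

In this section $f=N\delta_0$, and all constants depend only on $d$.

\subsection{Barriers from the divisible sandpile}
Let $\psi_r$ be the smallest non-negative function with $\rho_r:=L\psi_r+\omega r^d\delta_0\le1$. Then $2d\psi_r$ is the odometer of the ordinary divisible sandpile of mass $\omega r^d$, and $\rho_r$ is its final distribution. In particular $\psi_r$ increases with $r$, and $\rho_r=1$ on $\{\psi_r>0\}$. By \cite[Theorem 1.3]{LP1} there is $c_0\ge1$ such that
\begin{equation}\label{LP}
\I_{B_{r-c_0}}\le\rho_r\le\I_{B_{r+c_0}} .
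\end{equation}
The continuous counterpart of $\psi_r$ is
$$
\Psi_r(x)=\int_{|x|}^\infty\frac{(r^d-s^d)_+}{d\,s^{d-1}}\,ds .
$$
For $a>0$ put $b=b(a)=(a^d+N/\omega)^{1/d}$, and define
$$
w_a=\psi_b-\psi_a,\qquad W_a=\Psi_b-\Psi_a .
$$
Then $w_a\ge0$ and $Lw_a+f=\rho_b-\rho_a$. The function $W_a$ is radially non-increasing, and $|\nabla W_a|\le N/(d\omega|x|^{d-1})$.

\begin{lem}\label{lem-w}
For $a\ge C$ and $x\ne0$ we have $|w_a(x)-W_a(x)|\le C(1+N|x|^{-d})$.
\end{lem}

\begin{proof}
For large $r$ consider $\psi_r-\Psi_r-\omega r^d(G-\Phi)$. Outside $B_{r-c_0}$ each of the three terms is bounded, by \eqref{LP}, \eqref{growth} and \eqref{green}. In $B_r$ the expression equals $\psi_r-|x|^2/(2d)-\omega r^dG$ plus a constant, which is $L$-harmonic in $B_{r-c_0}$. By the DMP it is bounded everywhere. Subtract the expressions for $r=b$ and $r=a$, and use \eqref{green}.
\end{proof}

The substitution $s^d=a^d+zN/\omega$ shows that the value of $W_a$ on $|x|=a$ is
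\begin{equation}\label{k}
k(a)=\frac{N^2}{d^2\omega^2}\int_0^1(1-z)\Big(a^d+\frac{zN}{\omega}\Big)^{\frac2d-2}dz .
\end{equation}
This decreases strictly from $\infty$ to $0$. The root of $k(a)=K$ is $a_*=\alpha_mn^{1/d}$, and $b(a_*)=\beta_mn^{1/d}$, where
\begin{equation}\label{alpha}
\int_0^12(1-z)\Big(\alpha_m^d+\frac z{\omega m}\Big)^{\frac2d-2}dz=d\omega^2,\qquad\beta_m^d=\alpha_m^d+\frac1{\omega m}.
\end{equation}
It follows that $\alpha_m$ increases with $m$, and that $\alpha_m\le r_\infty\le\beta_m$ with $r_\infty=(\omega\sqrt d)^{-1/(d-1)}$.

\subsection{The size of the sandpile shapes}

\begin{theorem}\label{thm-round}{\normalfont(The round regime)}
There are $c,C>0$, depending only on $d$, such that for $\mu_0=n\delta_0$ and $1\le m\le cn^{1/d}$,
\begin{align*}
\Z^d\cap B_{\beta_mn^{1/d}-Cm}&\subset V\subset B_{\beta_mn^{1/d}+Cm},\\
\Z^d\cap B_{\alpha_mn^{1/d}-Cm}&\subset V^0\subset B_{\alpha_mn^{1/d}+Cm}.
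\end{align*}
Moreover, with $u_m=2dm(\Psi_{\beta_m}-\Psi_{\alpha_m})$ and for $y\in n^{-1/d}\Z^d\setminus\{0\}$,
\begin{equation}\label{rate}
\big|n^{-2/d}u(n^{1/d}y)-u_m(y)\big|\le Cmn^{-1/d}+Cn^{-2/d}|y|^{-d}.
\end{equation}
In particular, if $m\to\infty$ and $m=o(n^{1/d})$, then $n^{-1/d}V\to B_{r_\infty}$, and the rescaled mass converges weakly to the uniform distribution on $\partial B_{r_\infty}$.
\end{theorem}

\begin{proof}
By taking $c$ small we make $K$ and $N$ as large as we need. Since $m\ge1$, we have $K\le N^{2/d}$ and $a_*\ge\alpha_1N^{1/d}$.

\smallskip
\textbf{Step 1.} \emph{A first ball in the core.}
Let $\omega r^d=N$, so that $v\ge\psi_r$. We have $\Psi_r(x)=r^2\Psi_1(x/r)$, and $\Psi_1$ tends to infinity at $0$. Fix $c_1\le\min\{\alpha_1/2,1/3\}$ such that $\Psi_r\ge3N^{2/d}$ in $B_{3a_0}$, where $a_0=c_1N^{1/d}$. By the proof of Lemma \ref{lem-w}, the superharmonic function $\psi_r-|x|^2/(2d)$ is at least $2N^{2/d}-C$ on the lattice boundary of $B_{2a_0}$. Hence $v>K$ in $B_{2a_0}$.

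\smallskip
\textbf{Step 2.} \emph{Choice of the barriers.}
For $a\ge a_0$, formula \eqref{k} gives $k(a)\asymp N^2a^{2-2d}$ and $-ak'(a)\asymp k(a)$. In particular $|\nabla W_a|\le C\sqrt{k(a)}$ outside $B_{a/2}$. By Lemma \ref{lem-w},
\begin{align*}
w_a&\le k(a)+C\big(1+\sqrt{k(a)}\big)&&\text{outside }B_{a-c_0},\\
w_a&\ge k(a)-C\big(1+\sqrt{k(a)}\big)&&\text{in }B_{a+c_0+1}.
\end{align*}
For the second line we also used that $w_a$ is superharmonic in $B_{a-c_0}$. Put $a_\pm=a_*(1\pm AK^{-1/2})$, where $A$ is a large constant and $K\ge4A^2$. Then $a_-\ge a_0$, and for some $c_2>0$ independent of $A$,
$$
k(a_+)\le K-c_2A\sqrt K,\qquad k(a)\ge K+c_2A\sqrt K\quad(a\le a_-).
$$
Fixing $A$ large enough, we obtain
\begin{equation}\label{levels}
w_{a_+}\le K\ \text{ outside }B_{a_+-c_0},\qquad w_a>K\ \text{ in }B_{a+c_0+1}\quad(a_0\le a\le a_-).
\end{equation}

\smallskip
\textbf{Step 3.} \emph{Comparison.}
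The function $\rho_b-\rho_a$ is at most $1$ and vanishes in $B_{a-c_0}$. So \eqref{levels} shows that $w_{a_+}$ is a super-solution, and $v\le w_{a_+}$.

Now let $a_0\le a\le a_-$, and suppose that $v>K$ in $B_{a+c_0}$. On the finite set $\{w_a>0\}$ we have $\rho_b=1$, and therefore
$$
Lw_a+f=1-\rho_a\ge\I_{\{|x|\ge a+c_0\}}\ge Lv+f .
$$
The DMP gives $v\ge w_a$, and then $v>K$ in $B_{a+c_0+1}$ by \eqref{levels}. By Step 1 we can start at $a=a_0$ and increase $a$ in steps of length at most one. We conclude that
$$
w_{a_-}\le v\le w_{a_+}.
$$

\smallskip
\textbf{Step 4.} \emph{Conclusion.}
We have $a_+-a_-\le Cm$ and $0\le b'\le1$. The inclusions for $V^0=\{v>K\}$ follow from \eqref{levels}, and the outer one for $V$ from \eqref{LP}. The inner one for $V$ follows from Lemma \ref{lem-w}, because $W_a\ge\frac12(b-|x|)^2$ for $a\le|x|\le b$.

Next, $\partial_aW_a(x)$ is the integral of $(a/s)^{d-1}$ over $\{a<s<b,\ s>|x|\}$. For $a_-\le a\le a_+$ it therefore lies between $0$ and $b-a\le Cn^{1/d}/m$. Hence $|v-W_{a_*}|\le Cn^{1/d}+CN|x|^{-d}$, which is \eqref{rate}.

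Finally, as $m\to\infty$ both radii in \eqref{alpha} tend to $r_\infty$, and $u_m/(2d)$ tends to the Green's function of $B_{r_\infty}$. The core carries no mass, so the last assertion follows by summing $\mu_\infty=\mu_0+\frac1{2d}Lu$ by parts against test functions vanishing near $0$.
\end{proof}

\section{Scaling limits}\label{sec-limits}

\subsection{Relaxed limits}
The two remaining theorems share the following setting. Fix distinct points $\xi_1,\dots,\xi_l\in\R^d$, called the sources, and weights $\kappa_i>0$ with sum $1$. Put $\mu=\sum\kappa_i\delta_{\xi_i}$ and $\Phi^\mu=\Phi*\mu$. For a bounded open set $D$ containing the sources, $g_D$ is the Green potential of $\mu$ in $D$, extended by zero. For irregular $D$ it is defined by exhaustion with smooth sets.

Let $\e_j\to0$, and let $z_{i,j}\in\Z^d$ satisfy $\e_jz_{i,j}\to\xi_i$. Let $v_j$ be the odometer with level $K_j$ and source $f_j$, and let $U_j$ be its rescaling:
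$$
f_j=\sigma_j\e_j^{1-d}\sum_i\kappa_i\delta_{z_{i,j}},\qquad U_j(x)=\frac{\e_j}{\sigma_j}\,v_j(x/\e_j),\quad x\in\e_j\Z^d .
$$
We consider two cases, each with its own slope function $Q$.
\begin{itemize}
\item[(I)] $l=1$, $z_{1,j}=0$, $\sigma_j=1$ and $K_j\to K\in[0,\infty)$. Here $Q=Q_K$.
\item[(II)] $K_j\to\infty$, $\sigma_j=\sqrt{2K_j}/t$ for a fixed $t>0$, and $\e_j\sigma_j\to0$. Here $Q\equiv t$.
\end{itemize}

We use relaxed limits, as in \cite{BS}. Let $U^*(x)$ and $U_*(x)$ be the upper and lower limits of $U_j(y)$ as $j\to\infty$ and $y\to x$. Let $Z$ be the set of limit points of sequences $\e_jx_j$ with $v_j(x_j)>0$.

Put $\Phi_j(x)=\e_j^{2-d}\sum\kappa_iG(x/\e_j-z_{i,j})$, plus a suitable constant if $d=2$. By \eqref{green}, $\Phi_j\to\Phi^\mu$ locally uniformly off the sources, together with first difference quotients. By the DMP, $\Phi_j(x_j)\to\infty$ if $x_j$ tends to a source.

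\begin{lem}\label{lem-barrier}{\normalfont(Upper barriers)}
Assume {\rm(II)}. Let $B$ be a ball with no source on $\partial B$, and let $\varphi=\Phi^\mu+h$ with $h$ smooth near $\overline B$. Suppose that $\Delta h<0$ on $\overline B\cap\{\varphi\ge0\}$, that $|\nabla\varphi|<t$ on $\overline B\cap\{\varphi=0\}$, and that either
\begin{itemize}
\item[\rm(a)] $B$ contains all the sources and $\varphi<0$ on $\partial B$, or
\item[\rm(b)] $U^*<\varphi$ on $Z\cap\partial B$.
\end{itemize}
Then $U^*\le\varphi_+$ in $B$ and $Z\cap B\subset\{\varphi\ge0\}$. In case {\rm(a)}, also $U_j=0$ outside $B$ for large $j$.
\end{lem}

\begin{proof}
Let $E=\Z^d\cap\e_j^{-1}B$ and $S=\sqrt{2K_j}-2$, and define
$$
\zeta(x)=\frac{\sigma_j}{S\e_j}(\Phi_j+h)(\e_jx),\qquad w=P_S\circ\zeta .
$$
Fix $\delta>0$ such that, within $\overline B$, we have $\Delta h<-\delta$ on $\{\varphi\ge-\delta\}$ and $|\nabla\varphi|<t-\delta$ on $\{|\varphi|\le\delta\}$. Note that $SL\zeta+f_j=\sigma_j\e_j(\Delta h+o(1))$ and $\sigma_j/S\to1/t$. We check \eqref{super} at $x\in E$ for large $j$.

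If $\varphi(\e_jx)<-\delta$, then $f_j(x)=0$, and $w$ vanishes at $x$ and its neighbours. If $\varphi(\e_jx)>\delta$, then $\zeta>S$ at $x$ and its neighbours, because $\e_jS\to0$. So $Lw+f_j=SL\zeta+f_j<0$ at $x$.

In the remaining case $f_j(x)=0$, $L\zeta(x)<0$ and $\frac12\sum_{y\sim x}(\zeta(y)-\zeta(x))^2\le1$. Thus $Lw(x)\le1$ by \eqref{chain}. If in addition $w(x)>K_j$, then $\zeta(x)>S+2$, since $P_S(S+2)\le K_j$. In that event $\zeta>S$ at the neighbours, and $Lw(x)=SL\zeta(x)<0$.

So $w$ is a super-solution in $E$, and $\e_j\sigma_j^{-1}w(\cdot/\e_j)=(\Phi_j+h)_++O(\e_j\sigma_j)$. In case (a) its extension by zero is a super-solution in $\Z^d$. In case (b) we have $v_j\le w$ on $\partial E$ for large $j$, by compactness. In both cases Lemma \ref{lem-least} gives $v_j\le w$, and the conclusions follow.
\end{proof}

\begin{lem}\label{lem-relaxed}
In both cases the supports of the $U_j$ are eventually contained in a fixed ball, the open set $\{U_*>0\}$ contains the sources, and $U^*-\Phi^\mu$ is subharmonic in $\R^d$. Moreover, let $D$ be a bounded open set containing the sources.
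\begin{itemize}
\item[\rm(i)] If $D\subset\{U_*>0\}$, then $U_*\ge g_D$.
\item[\rm(ii)] If $Z\subset D$, then $U^*\le g_D$.
\item[\rm(iii)] If $U_*=U^*=g$, then $U_j\to g$ locally uniformly off the sources, and the rescaled mass converges weakly to $\Delta g+\mu$.
\end{itemize}
\end{lem}

\begin{proof}
We claim that for some $c,C>0$ and all large $j$,
\begin{equation}\label{apriori}
v_j>K_j\ \text{ in each }B(z_{i,j},c/\e_j),\qquad v_j=0\ \text{ outside }B_{C/\e_j}.
\end{equation}
Write $v^{N,K}$ for the odometer with source $N\delta_0$ and level $K$.

In case (I), fix a large $K'\ge\sup K_j$, and put $\Lambda=1+2dK'$ and $N=\e_j^{1-d}$. If $w=v^{\Lambda N,K'}$, then $\Lambda^{-1}w\I_{\{w>K'\}}$ is a super-solution with source $N\delta_0$ and level $0$. Indeed, the truncation does not raise the Laplacian where $w>K'$, and raises it by at most $2dK'$ elsewhere. Thus $v^{N,K'}\le v_j\le v^{\Lambda N,K'}$, and Theorem \ref{thm-round} applied to the two outer terms gives \eqref{apriori}.

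In case (II), $v_j$ dominates the odometer of each of its sources taken alone. Such a source corresponds to $n^{1/d}\asymp1/\e_j$ and $m\asymp1/(\e_j\sigma_j)$, so Theorem \ref{thm-round} gives the first half of \eqref{apriori}. For the second half, apply Lemma \ref{lem-barrier}(a) to $\varphi=\Phi^\mu-\Phi(Re_1)-\eta|x|^2$ in $B_{2R}$, with $R$ large and then $\eta>0$ small.

The function $U_j-\Phi_j$ is discrete subharmonic, and it is discrete harmonic where $v_j>K_j$. By \eqref{apriori} and the DMP it is locally bounded, uniformly in $j$. Since $\e_jK_j/\sigma_j\to0$, it is eventually harmonic on each compact subset of $\{U_*>0\}$. Upper relaxed limits of discrete subharmonic functions are subharmonic, as one sees by touching with a quadratic polynomial \cite{BS}. Hence $U^*-\Phi^\mu$ is subharmonic, and likewise $U_*-\Phi^\mu$ is superharmonic in $\{U_*>0\}$. (At the sources these differences mean the relaxed limits of $U_j-\Phi_j$.) The maximum principle gives (i) and (ii). In (iii), $U_j-\Phi_j$ converges locally uniformly in $\R^d$, and its rescaled discrete Laplacian is the density of the rescaled mass.
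\end{proof}

For a unit vector $\nu$ we shall use the test function
$$
\varphi_\nu(x)=\nu\cdot x+d(\nu\cdot x)^2-|x-(\nu\cdot x)\nu|^2 .
$$
It satisfies $\Delta\varphi_\nu=2$. For each $\gamma>1$ there is $r\in(0,1)$ such that
\begin{equation}\label{test}
\varphi_\nu(x)<\gamma(\nu\cdot x)_+\qquad\text{for }0<|x|\le r .
\end{equation}

\begin{prop}\label{prop-slope}{\normalfont(Bound on the slope)}
Let $p\ne0$ and $r_k\downarrow0$. Suppose that $U_*(y_k)=0$, and that $U_*(y_k+x)\ge p\cdot x-o(r_k)$ uniformly for $|x|\le r_k$. Then $|p|\le Q(p/|p|)$.
\end{prop}

\begin{proof}
Let $\nu=p/|p|$. For each $k$ take a very large $j=j(k)$ and a site $z_k$ such that $|\e_jz_k-y_k|$ and $U_j(\e_jz_k)$ are $o(r_k)$. Put $w_k=v_j(z_k+\cdot)$ and $R_k=r_k/(2\e_j)$. By the definition of $U_*$, we can arrange that $R_k/\sigma_j\to\infty$ and
$$
w_k(0)=o(\sigma_jR_k),\qquad w_k\ge\sigma_j(p\cdot x)_+-o(\sigma_jR_k)\quad\text{in }B_{R_k}.
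$$
Also $Lw_k\le\I_{\{w_k\le K_j\}}$. Let $\chi_k=R_k\varphi_\nu(\cdot/R_k)$, so that $L\chi_k>0$. Suppose that functions $\zeta_k$ satisfy, for some $\gamma>1$,
\begin{equation}\label{zeta}
\zeta_k(0)=o(R_k),\qquad\zeta_k\ge\gamma(\nu\cdot x)_+-o(R_k)\quad\text{in }B_{R_k}.
\end{equation}
Then, by \eqref{test}, the minimum of $\zeta_k-\chi_k$ over $\Z^d\cap B_{rR_k}$ is attained at a site $x_k=o(R_k)$. At this site, $\chi_k(x_k+y)-\chi_k(x_k)\to\nu\cdot y$ for each fixed $y$.

\smallskip
\noindent\textbf{Case (I).} For $0<s<|p|$ the functions $\zeta_k=w_k/s$ satisfy \eqref{zeta}. At the minimum $Lw_k(x_k)>0$, so $w_k(x_k)\le K_j$. By \eqref{growth}, a subsequence of $w_k(x_k+\cdot)$ converges to some $w$. It satisfies $w\ge(s\nu\cdot x)_+$, $Lw\le\I_{\{w\le K\}}$ and $w(0)\le K$. Lemma \ref{lem-liouville} gives $s\le Q_K(\nu)$.

\smallskip
\noindent\textbf{Case (II).} Suppose that $|p|=\gamma^2t$ with $\gamma>1$. Put $S=\sqrt{2K_j}+4$, and define $\zeta_k\ge2$ by $w_k=\gamma(P_S(\zeta_k)-2)$. Then $\zeta_k=w_k/(\gamma S)+O(S)$ and $S=o(R_k)$, so \eqref{zeta} holds. Let $\tilde\zeta$ be $\chi_k$ plus the constant that makes it touch $\zeta_k$ from below at $x_k$. By \eqref{chain},
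$$
Lw_k(x_k)\ge\gamma L(P_S\circ\tilde\zeta)(x_k)>0 .
$$
Hence $w_k(x_k)\le K_j$, which gives $2\le\tilde\zeta(x_k)\le S-2$. So $P_S\circ\tilde\zeta=\tilde\zeta^2/2$ at $x_k$ and its neighbours, and
$$
1\ge Lw_k(x_k)\ge\frac\gamma2\sum_{y\sim x_k}\big(\chi_k(y)-\chi_k(x_k)\big)^2\longrightarrow\gamma .
$$
This is a contradiction.
\end{proof}

\subsection{A single source with a large threshold}
Let $\Omega\ni0$ be a bounded convex domain, and let $g_\Omega$ be its Green's function with pole $0$. For a unit vector $\nu$ put
\begin{gather*}
\ell_\nu(x)=\nu\cdot x-\inf_{y\in\Omega}\nu\cdot y,\qquad M_\nu(r)=\max_{\{\ell_\nu=r\}}g_\Omega\quad(0\le r<\ell_\nu(0)),\\
s_\Omega(\nu)=\lim_{r\downarrow0}M_\nu(r)/r .
\end{gather*}
The limit exists by Lemma \ref{lem-convex}. It measures the largest slope of $g_\Omega$ on the face $\overline\Omega\cap\{\ell_\nu=0\}$. This face is a \emph{facet} if it has positive $\cH^{d-1}$ measure.

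\begin{theorem}\label{thm-facets}{\normalfont(The faceted regime)}
For each $K\in[0,\infty)$ there is a unique bounded convex domain $\Omega_K\ni0$ with $s_{\Omega_K}=Q_K$. It has the following properties.
\begin{itemize}
\item[\rm(i)] Let $\mu_0=n\delta_0$, $n/m\to\infty$ and $m/n^{1/d}\to\lambda\in(0,\infty]$. Put $K=1/(2d\lambda^2)$ and $\e=(m/n)^{1/(d-1)}$. Then $\e V\to\Omega_K$, and $\frac\e{2dm}u(\cdot/\e)\to g_{\Omega_K}$ locally uniformly off the origin. The rescaled mass converges weakly to the harmonic measure of $\Omega_K$ at $0$.
\item[\rm(ii)] $\partial\Omega_K$ is $C^1$ and has a facet with normal $\nu$ for every rational $\nu$.
\item[\rm(iii)] $\overline{\Omega_K}$ is non-increasing in $K$ and continuous in the Hausdorff metric. For $K>0$ it lies between the closed balls centred at $0$ with radii $\big(d\omega(\sqrt{2K+1}\pm1)\big)^{-1/(d-1)}$.
\end{itemize}
\end{theorem}

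\begin{proof}
Consider any sequence as in case (I). This includes the sequences in (i). By \eqref{apriori}, each subsequence of the convex hulls of $\{U_j>0\}$ has a further subsequence that converges in the Hausdorff metric. The limit is the closure of a bounded convex domain $\Omega\ni0$. Fix such a limit and write $g=g_\Omega$.

\smallskip
\textbf{Step 1.} \emph{The inequality $s_\Omega\ge Q_K$.}
In this step we work along the chosen subsequence. Lemma \ref{lem-relaxed}(ii), applied to $\theta\Omega$ with $\theta\downarrow1$, gives $U^*\le g$.

Suppose that $s_\Omega(\nu)<s<Q_K(\nu)$. By Lemma \ref{lem-H}(iii), $H(s\nu)\le sK/Q_K(\nu)\le K_j$ for large $j$. Choose $0<\eta<r<\ell_\nu(0)$ with $M_\nu(r)<s(r-\eta)$, and sites $y_j$ with $\ell_\nu(\e_jy_j)\to\eta$. By Lemma \ref{lem-H}(ii), $w=\phi_{s\nu}(\cdot-y_j)$ is a super-solution in $E=\{x:\ell_\nu(\e_jx)<r\}$, a set which does not contain the source. On $\partial E$, for large $j$,
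$$
\e_jv_j\le M_\nu(r)+o(1)<s(r-\eta)-o(1)\le\e_jw .
$$
So $v_j\le w$ in $E$ by Lemma \ref{lem-least}(ii). But $w$ vanishes where $\nu\cdot(x-y_j)\le-s-1$. It follows that $\ell_\nu\ge\eta$ on $\Omega$, which contradicts the definition of $\ell_\nu$.

\smallskip
\textbf{Step 2.} \emph{Convergence.}
Now let $U_*$ be the lower limit along the \emph{whole} sequence. We use Lavrentiev's dilation argument. By Step 1 and Lemma \ref{lem-convex}(ii), for each $\delta>0$ the set $D=\{g>\delta\}$ is smooth and convex, and
\begin{equation}\label{sub}
|\nabla g|\ge Q_K\big(\nabla g/|\nabla g|\big)\quad\text{on }\partial D .
\end{equation}
Let $\theta\in(0,\infty)$ be the largest number with $\theta D\subset\{U_*>0\}$. There is $y\in\partial D$ with $U_*(\theta y)=0$. By Lemma \ref{lem-relaxed}(i),
$$
U_*(x)\ge\theta^{2-d}\big(g(x/\theta)-\delta\big)
$$
in $\theta D$, and the inequality is trivial outside. Proposition \ref{prop-slope} at $\theta y$ and \eqref{sub} give $\theta^{1-d}|\nabla g(y)|\le|\nabla g(y)|$. Hence $\theta\ge1$. Letting $\delta\to0$ we get $\Omega\subset\{U_*>0\}$.

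On the other hand, $\{U_*>0\}$ is contained in every subsequential limit of the convex hulls. So all these limits coincide, and $g\le U_*\le U^*\le g$ along the whole sequence. With Lemma \ref{lem-relaxed}(iii), this proves the assertions of (i) with $\Omega$ in place of $\Omega_K$.

\smallskip
\textbf{Step 3.} \emph{The inequality $s_\Omega\le Q_K$.}
Put $s=s_\Omega(\nu)>0$. Let $r_k\downarrow0$, let $x_k$ maximise $g$ on $\{\ell_\nu=r_k\}$, and set $y_k=x_k-r_k\nu$. Then $g(y_k)=0$. By Lemma \ref{lem-convex}(iii), a subsequence of $g(y_k+r_k\,\cdot)/r_k$ converges locally uniformly to some $g_\infty$. This limit is harmonic where it is positive, and $g_\infty\le s(\nu\cdot x)_+$ with equality at $x=\nu$. The strong maximum principle gives $g_\infty=s(\nu\cdot x)_+$. Proposition \ref{prop-slope} now gives $s\le Q_K(\nu)$.

\smallskip
\textbf{Step 4.} \emph{The limit shape.}
We have shown that $s_\Omega=Q_K$. By Lemma \ref{lem-convex}(iv) this determines $\Omega=\Omega_K$, and (i) is proved. Part (ii) follows from \eqref{Q}, Proposition \ref{prop-jump}, and Lemmas \ref{lem-convex}(iii) and \ref{lem-facet}.

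Since $Q_K$ increases with $K$ and $s_{B_r}=1/(d\omega r^{d-1})$, the inclusions in (iii) follow from \eqref{Q} and Lemma \ref{lem-convex}(iv). For continuity, let $K_j\to K$. Choose $\e_j\le1/j$ so small that the convex hull of $\{U_j>0\}$ is within $1/j$ of $\overline{\Omega_{K_j}}$. This is again a sequence as in case (I), so the hulls converge to $\overline{\Omega_K}$.
\end{proof}

By (ii), no $\Omega_K$ is a ball or a polytope. By (iii), these domains become round as $K\to\infty$ and tend to $\Omega_0$ as $K\to0$. Since $K_j\equiv0$ is allowed in the proof, $\Omega_0$ is the limit shape of the boundary sandpile.

\begin{cor}\label{cor-iff}{\normalfont(The shape transition)}
Let $\mu_0=n\delta_0$, $m\ge1$ and $n/m\to\infty$. Then
$$
\frac{\max\{|x|:x\in V\}}{\min\{|x|:x\in\Z^d\setminus V\}}\to1\qquad\text{if and only if}\qquad m=o(n^{1/d}).
$$
\end{cor}

\begin{proof}
If $m=o(n^{1/d})$, use Theorem \ref{thm-round}. Otherwise Theorem \ref{thm-facets} applies along a subsequence, and the limit is not a ball.
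\end{proof}

\subsection{Several sources}
Solutions of the Bernoulli problem are not unique in general, and the smallest one may have boundary points with the domain on both sides; see \cite{AFS}. We deal with both difficulties by varying the distance between the sources.

\begin{theorem}\label{thm-multi}{\normalfont(Scaling limit for several sources)}
Fix $\xi_i$ and $\kappa_i$ as above. For all but countably many $\tau>0$ there is a bounded open set $D_\tau$, containing the points $\tau\xi_i$, with the following properties. Let $\mu_0=n\sum\kappa_i\delta_{z_i}$, where
$$
n^{-1/d}z_i\to\tau\xi_i,\qquad m\to\infty,\qquad m=o(n^{1/d}).
$$
\begin{itemize}
\item[\rm(i)] We have $n^{-1/d}V\to D_\tau$. The functions $\frac1{2d}n^{-2/d}u(n^{1/d}\,\cdot)$ converge, locally uniformly off the points $\tau\xi_i$, to the Green potential of $\sum\kappa_i\delta_{\tau\xi_i}$ in $D_\tau$.
\item[\rm(ii)] For almost every $\tau$, the rescaled mass converges weakly to $d^{-1/2}\cH^{d-1}\lfloor_{\partial D_\tau}$, and for all $h$ harmonic near $\overline{D_\tau}$,
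$$
\sum_i\kappa_ih(\tau\xi_i)=\frac1{\sqrt d}\int_{\partial D_\tau}h\,d\cH^{d-1}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
With $\e=1/(\tau n^{1/d})$ we are in case (II), with $t=\tau^{d-1}/\sqrt d$ and $\e\sigma=\tau^{-d}/m$. We find a limit $\Omega^t$ in that scaling, and set $D_\tau=\tau\Omega^t$.

Following Beurling's method \cite{Be,He}, let $\cS_t$ be the class of smooth bounded open sets $D$ that contain the sources and satisfy $|\nabla g_D|<t$ on $\partial D$. It contains all large balls centred at $0$. The function $\bar g_t=\inf_{D\in\cS_t}g_D$ is integrable and non-increasing in $t$. Call $t$ \emph{good} if $\int\bar g_t\,dx$ is continuous at $t$. All but countably many $t$ are good.

\smallskip
\textbf{Step 1.} \emph{The upper bound.}
Let $D\in\cS_t$, and let $\Delta h=-1$ in $D$ with $h=0$ on $\partial D$. For small $\eta>0$ the function $\varphi=g_D+\eta h$ satisfies $0<|\nabla\varphi|<t$ on $\partial D$. Extend it smoothly to a function that is negative outside $\overline D$, apply Lemma \ref{lem-barrier}(a), and let $\eta\to0$. This gives $U^*\le g_D$. Hence $U^*\le\bar g_t$.

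\smallskip
\textbf{Step 2.} \emph{The lower bound.}
Let $\Omega=\{U_*>0\}$ and $g=g_\Omega\le U_*$. We estimate $\nabla g$ near $\partial\Omega$ by the usual barrier and blow-up arguments (compare \cite{CSa,CLW}).

Let $x\in\Omega$ with $r=\dist(x,\partial\Omega)$ small. By Harnack's inequality, $g\ge cg(x)$ in $B(x,r/2)$. Outside that ball, $U_*$ therefore dominates the radial harmonic function equal to $cg(x)$ on $\partial B(x,r/2)$ and to $0$ on $\partial B(x,r)$. Proposition \ref{prop-slope}, at a point of $\partial B(x,r)\cap\partial\Omega$, gives $g(x)\le Ctr$. Thus $g$ is Lipschitz away from the sources.

Let $\Lambda$ be the upper limit of $|\nabla g(x)|$ as $x\in\Omega$ tends to $\partial\Omega$. We claim that $\Lambda\le t$, and may assume $\Lambda>0$. Take $x_k$ realising this limit, and write $x_k=y_k+r_k\nu_k$, where $y_k$ is a nearest point of $\partial\Omega$ and $|\nu_k|=1$. Along a subsequence, $\nu_k\to\nu$ and $g(y_k+r_k\,\cdot)/r_k\to g_\infty$. The limit is non-negative and $\Lambda$-Lipschitz, and vanishes at $0$. It is harmonic in $B(\nu,1)$ and wherever it is positive, and $p=\nabla g_\infty(\nu)$ has length $\Lambda$.

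Apply the strong maximum principle to $p\cdot\nabla g_\infty$. It shows that $g_\infty=p\cdot x$ on the component of $\{g_\infty>0\}$ containing $B(\nu,1)$. That component must then be $\{p\cdot x>0\}$, so $g_\infty\ge p\cdot x$ everywhere. Proposition \ref{prop-slope} proves the claim.

Let $t'>t$, and let $\delta>0$ be a small regular value of $g$. By the claim,
\begin{equation}\label{inside}
D=\{g>\delta\}\in\cS_{t'},\qquad D\subset\Omega,\qquad g_D\le g .
\end{equation}

\smallskip
\textbf{Step 3.} \emph{Convergence.}
Steps 1 and 2 give $\bar g_{t'}\le g\le U_*\le U^*\le\bar g_t$ for all $t'>t$. If $t$ is good, then $g=U^*=\bar g_t$ almost everywhere. Since $U^*-\Phi^\mu$ is subharmonic and $g-\Phi^\mu$ is continuous, $U^*\le g$ everywhere. So $U_*=U^*=g$. This function is the continuous representative of $\bar g_t$, and hence neither it nor $\Omega^t:=\Omega$ depends on the sequence.

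It remains to see that $Z\subset\overline{\Omega^t}$. Let $\overline{B(y,r)}$ be disjoint from $\overline{\Omega^t}$. Lemma \ref{lem-barrier}(b) applies in this ball to
$$
\varphi(x)=\eta\big(e^{-Ar^2/4}-e^{-A|x-y|^2}\big),
$$
with $A>2d/r^2$ and $\eta>0$ small. As $\varphi(y)<0$, we get $y\notin Z$. Thus $Z=\overline{\Omega^t}$, and (i) is proved.

\smallskip
\textbf{Step 4.} \emph{Almost every boundary is a regular level set.}
The idea of viewing a monotone family of free boundaries as level sets of a Lipschitz function comes from generic regularity theory; see \cite{FY}. For $x$ other than a source, let
$$
T(x)=\inf\{t>0:\ x\notin D\text{ for some }D\in\cS_t\}.
$$
Taking for $D$ a union of small balls about the sources shows that $T$ is locally bounded.

If $D\in\cS_t$, comparison with the largest ball in $D$ centred at $\xi_i$ gives
\begin{equation}\label{inradius}
d\omega\,\dist(\xi_i,\partial D)^{d-1}>\kappa_i/t .
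\end{equation}
On $\partial D$ we have $|\nabla g_D|=\sum\kappa_i\mathcal P(\xi_i,\cdot)$, where $\mathcal P$ is the Poisson kernel of $D$. Harnack's inequality in the first variable and \eqref{inradius} show that $D+z\in\cS_{t(1+C|z|)}$ for $|z|\le c$. Here $c$ and $C$ are uniform for bounded $t$. Hence $T(x+z)\le T(x)(1+C|z|)$, and $T$ is locally Lipschitz.

For good $t$ we have, off the sources,
\begin{equation}\label{sandwich}
\{T>t\}\subset\Omega^t\subset\{T\ge t\}.
\end{equation}
The first inclusion follows from \eqref{inside}, and the second from Step 1. So the compact set $\partial\Omega^t$ lies in $\{T=t\}$. By the coarea formula \cite[3.2.11, 3.2.15]{Fe}, the following holds for almost every $t$. The set $\partial\Omega^t$ is rectifiable with finite $\cH^{d-1}$ measure, and at $\cH^{d-1}$-almost every $y\in\partial\Omega^t$ the function $T$ is differentiable with $\nabla T(y)\ne0$.

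\smallskip
\textbf{Step 5.} \emph{The density of the mass.}
Fix such $t$ and $y$, and let $\nu=\nabla T(y)/|\nabla T(y)|$. Let $g_\infty$ be a limit of $g(y+r_k\,\cdot)/r_k$ with $r_k\downarrow0$. By \eqref{sandwich}, $g_\infty$ vanishes on $\{\nu\cdot x\le0\}$ and is harmonic in $\{\nu\cdot x>0\}$. It is non-negative and Lipschitz, so $g_\infty=\beta(\nu\cdot x)_+$. Proposition \ref{prop-slope} gives $\beta\le t$.

Suppose that $\beta<s<t$, and put $\varphi(x)=-s\varphi_\nu(-x)-\eta$. Then $\Delta\varphi<0$. For small $r$, and then small $\eta>0$, we have $|\nabla\varphi|<t$ in $\overline{B_r}$ and $\varphi>g_\infty$ on $\partial B_r\cap\{\nu\cdot x\ge0\}$. By \eqref{sandwich}, for large $k$ Lemma \ref{lem-barrier}(b) applies to $r_k\varphi((\cdot-y)/r_k)$ in $B(y,rr_k)$. It gives $y\notin Z$, which is false. So $\beta=t$.

The non-negative measure $\pi=\Delta g+\mu$ is supported on $\partial\Omega^t$. Since $g$ is Lipschitz near this set, $\pi(B(x,r))\le Cr^{d-1}$. Hence $\pi$ is absolutely continuous with respect to $\cH^{d-1}\lfloor_{\partial\Omega^t}$. The blow-up just computed shows that $\pi$ has $(d-1)$-dimensional density $t$ at almost every point of $\partial\Omega^t$, and a rectifiable set has density $1$ almost everywhere. Therefore
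$$
\Delta g+\mu=t\,\cH^{d-1}\lfloor_{\partial\Omega^t}.
$$
Testing with $h$ gives \eqref{QS} for $\Omega^t$. Dilation by $\tau$ changes the constant to $t\tau^{1-d}=d^{-1/2}$, and Lemma \ref{lem-relaxed}(iii) completes the proof.
\end{proof}

\begin{prop}\label{prop-exception}{\normalfont(An exceptional dilation)}
Let $\xi_{1,2}=\pm e_1$ and $\kappa_1=\kappa_2=\frac12$. Then Theorem \ref{thm-multi}{\rm(i)} fails for the value $\tau_0$ corresponding to $t_0=1/(2d\omega)$.
\end{prop}

\begin{proof}
For $t>t_0$, the union of two balls about $\pm e_1$ with radius slightly below $1$ belongs to $\cS_t$. So $\Omega^t\subset B(e_1,1)\cup B(-e_1,1)$ for good $t>t_0$.

We claim that all $D\in\cS_{t_0}$ contain one fixed ball $B_\rho$. By \eqref{inradius} they contain both closed unit balls about $\pm e_1$. Suppose that $D_k\in\cS_{t_0}$ and $r_k=\dist(0,\partial D_k)\to0$. Let $h$ be the lower relaxed limit of $h_k=g_{D_k}(r_k\,\cdot)/r_k$. Comparison with the two balls gives $h\ge t_0|x_1|$. Also $h(y)=0$ for some $y$ with $|y|=1$, and necessarily $y_1=0$.

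In $B_1\cup\{x_1>0\}$ the function $h$ is superharmonic or identically infinite, so $h(0)>0$. Thus $h-t_0x_1$ is positive in $\{x_1>0\}$. Comparison with a Green's function of this half-space gives $h\ge s'(x_1)_+$ near $y$, for some $s'>t_0$.

Take $t_0<s<s'$. By \eqref{test}, along a subsequence $h_k-s\varphi_{e_1}(\cdot-y)$ has a local minimum at points $y_k\to y$. Since $\Delta\varphi_{e_1}>0$, we have $r_ky_k\notin D_k$. Then $h_k$ is $t_0$-Lipschitz near $y_k$, while the gradient of the test function there tends to $se_1$. This contradiction proves the claim.

By the claim and \eqref{inside}, $\Omega^t\supset B_\rho$ for good $t<t_0$. Take good values $t_k\to t_0$ alternately from the two sides, with dilations $\tau_k$. Fix an admissible function $m(n)$, and choose $z_i$ nearest to $n^{1/d}\tau_k\xi_i$ for $n$ in the $k$-th of a sequence of sufficiently long intervals. Then $n^{-1/d}z_i\to\tau_0\xi_i$, but $n^{-1/d}V$ has no limit.
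\end{proof}

\appendix

\section{Uniqueness and facets of the limit shape}

Here $\Omega\ni0$ is a bounded convex domain and $g=g_\Omega$. We use the notation $\ell_\nu$, $M_\nu$, $s_\Omega$ introduced before Theorem \ref{thm-facets}. The two lemmas are point-source counterparts of the convex comparison and facet results in \cite{FS,FP}.

\begin{lem}\label{lem-convex}
The following hold.
\begin{itemize}
\item[\rm(i)] $M_\nu(r)/r$ is non-decreasing on $(0,\ell_\nu(0))$. If $x$ maximises $g$ on $\{\ell_\nu=r\}$, then $\partial_\nu g(x)\ge s_\Omega(\nu)$.
\item[\rm(ii)] The sets $\{g>\delta\}$ are convex. In $\Omega\setminus\{0\}$ we have $\nabla g\ne0$ and $|\nabla g|\ge s_\Omega(\nabla g/|\nabla g|)$.
\item[\rm(iii)] $g$ is Lipschitz away from $0$. If $\inf s_\Omega>0$, then $\partial\Omega$ is $C^1$.
\item[\rm(iv)] If $\Omega'$ is another such domain and $s_\Omega\ge s_{\Omega'}>0$, then $\Omega\subset\Omega'$.
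\end{itemize}
\end{lem}

\begin{proof}
(i) The function $g$ is compactly supported and subharmonic off $0$. Comparing it with affine functions of $\ell_\nu$ in slabs shows that $M_\nu$ is convex. Since $M_\nu(0)=0$, the quotient is monotone. Also $g(x-\eta\nu)\le M_\nu(r-\eta)\le(1-\eta/r)g(x)$, so $\partial_\nu g(x)\ge M_\nu(r)/r$.

(ii) The capacitary potential of a convex ring has convex super-level sets \cite{CS}. As $r\to0$, suitable multiples of the potential of $\Omega\setminus\overline{B_r}$ converge to $g$, so $g$ has the same property. A point $x\in\Omega\setminus\{0\}$ lies on the boundary of the open convex set $\{g>g(x)\}$, which contains $0$. Let $\nu$ be the inner normal of a supporting hyperplane at $x$. Then $x$ maximises $g$ on this hyperplane, and by Hopf's lemma $\nabla g(x)$ is a positive multiple of $\nu$. Now use (i).

(iii) Comparison with Green's functions of supporting half-spaces gives $g\le C\dist(\cdot,\partial\Omega)$ away from $0$, and hence the Lipschitz bound. Suppose that $y\in\partial\Omega$ has two supporting hyperplanes. Then $\Omega$ lies in a wedge of opening less than $\pi$ whose edge contains $y$. Comparison with the positive homogeneous harmonic function of the wedge gives $g(x)\le C|x-y|^{1+\eta}$ near $y$, with $\eta>0$. By interior estimates, $\nabla g(x)\to0$ as $x\to y$ along the segment $[0,y]$. This contradicts (ii). So supporting hyperplanes are unique, and the convex surface $\partial\Omega$ is $C^1$.

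(iv) Let $\theta$ be the largest number with $\theta\Omega\subset\Omega'$. The two sets share a supporting hyperplane, say with inner normal $\nu$. From $g_{\theta\Omega}\le g_{\Omega'}$ we get $\theta^{1-d}s_\Omega(\nu)\le s_{\Omega'}(\nu)$. Hence $\theta\ge1$.
\end{proof}

\begin{lem}\label{lem-facet}
Suppose that $\inf s_\Omega>0$ and $\limsup_{\nu'\to\nu,\,\nu'\ne\nu}s_\Omega(\nu')<s_\Omega(\nu)$. Then $F=\overline\Omega\cap\{\ell_\nu=0\}$ is a facet.
\end{lem}

\begin{proof}
We use two facts about bounded Lipschitz domains. A bounded harmonic function has non-tangential limits almost everywhere for harmonic measure, and is the integral of these limits against harmonic measure \cite{HW}. Harmonic measure and $\cH^{d-1}$ have the same null sets on the boundary \cite{Da}. We apply them to the components of $\nabla g$ in $\Omega$ with a small closed ball about $0$ removed.

Let $\nu_y$ be the inner normal at $y\in\partial\Omega$. It is continuous in $y$ by Lemma \ref{lem-convex}(iii). Suppose that $\nabla g$ has the non-tangential limit $p$ at $y$. For $e\cdot\nu_y>0$ we have $g(y+re)/r\to p\cdot e$ as $r\downarrow0$, and therefore
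$$
0\le p\cdot e\le s_\Omega(\nu_y)\,\nu_y\cdot e .
$$
So $p$ is parallel to $\nu_y$, and $|p|\le s_\Omega(\nu_y)$.

Assume that $\cH^{d-1}(F)=0$. Off $F$ we have $\nu_y\ne\nu$. So for some $\eta>0$, the boundary values of $\partial_\nu g$ are at most $s_\Omega(\nu)-\eta$ almost everywhere near $F$. The integral representation gives
$$
\limsup_{x\to F}\partial_\nu g(x)\le s_\Omega(\nu)-\eta .
$$
But the maximum points of $g$ on $\{\ell_\nu=r\}$ approach $F$ as $r\to0$, and $\partial_\nu g\ge s_\Omega(\nu)$ at these points by Lemma \ref{lem-convex}(i). This is a contradiction.
\end{proof}

\end{document}
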